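\documentclass[a4paper]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bbgreekl]{mathbbol}
\DeclareSymbolFontAlphabet{\mathbb}{AMSb}
\DeclareSymbolFontAlphabet{\mathbbl}{bbold}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\OK}{\mathcal{O}_{K}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\prism}{{\mathbbl{\Delta}}}
\newcommand{\kfl}{\mathrm{kfl}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\dlog}{\delta_{\log}}
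\newcommand{\pdiv}{(p\text{-}\mathrm{div}/\OK)^{\log}}
\newcommand{\fin}{(\mathrm{fin}/S)_{f}}
\newcommand{\gr}{\langle\Lambda\rangle}
\newcommand{\hotimes}{\mathbin{\hat{\otimes}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}

\title[Weights in log prismatic Dieudonn\'e theory]{A short proof of the prismatic classification of log $p$-divisible groups over $\mathcal{O}_{K}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{14L05 (primary), 14F30 (secondary)}

\begin{document}

\begin{abstract}
Fix a complete discrete valuation ring $\OK$ of mixed characteristic whose residue field is perfect. A theorem of W\"urthen and Zhao classifies log $p$-divisible groups over $\OK$ by Dieudonn\'e crystals on the Kummer log-flat prismatic site, and matches the dual representable groups with the crystals on the strict site. We give a short proof of both statements from the non-logarithmic theorem of Ansch\"utz and Le Bras. Adjoining all roots of a uniformizer puts a $\Q/\Z$-grading on both sides. The two subcategories are then cut out by a single condition, the vanishing of the weights of the Dieudonn\'e module at the closed point.
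\end{abstract}

\maketitle

\section*{Introduction}
Throughout, $\OK$ is a complete discrete valuation ring of characteristic $0$ whose residue field $k$ is perfect of characteristic $p>0$. Breuil \cite{Br} and Kisin \cite{Ki} described $p$-divisible groups over $\OK$ by modules with a Frobenius. Ansch\"utz and Le Bras \cite{ALB} found such a description over every quasisyntomic ring, in terms of the prisms of Bhatt and Scholze \cite{BS}.

To include degenerating objects, such as the torsion of a semistable abelian variety, one gives $\Spec\OK$ its canonical log structure and passes to Kato's category $\pdiv$ of log $p$-divisible groups \cite{KaD}. The finite levels of such a group are sheaves for the Kummer log-flat topology, and they may fail to be log schemes. The groups for which all finite levels and their Cartier duals are log schemes are called dual representable. They form a full subcategory $\pdiv_{d}$.

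On the other side stand the log prisms of Koshikawa and Koshikawa--Yao \cite{Ko,KY}. The saturated log prisms over $X=\Spf\OK$ carry a strict flat topology and a Kummer log-flat topology, related by a projection $\epsilon:X_{\prism,\kfl}\to X_{\prism}$. Write $DM(-)$ for the category of Dieudonn\'e crystals on either site. We give a new proof of the main theorem of W\"urthen and Zhao \cite{WZ}, for all $p$ and all $\OK$.

\begin{thm}\label{main}
The prismatic Dieudonn\'e functor induces an anti-equivalence
\[\cM_{\prism}^{\log}:\pdiv\longrightarrow DM(X_{\prism,\kfl}).\]
The functor $\epsilon^{*}$ embeds $DM(X_{\prism})$ fully faithfully in the target, and $\cM_{\prism}^{\log}$ restricts to an anti-equivalence
\[\cM_{\prism}^{\log}:\pdiv_{d}\longrightarrow DM(X_{\prism}).\]
Both anti-equivalences are exact and have exact quasi-inverses.
\end{thm}

The proof in \cite{WZ} descends from a completed algebraic closure of $K$, using the log cotangent complex and a Kummer quasisyntomic site. For the second statement it presents a crystal as an extension of an \'etale crystal by a multiplicative one. That step needs repair, as an elliptic curve with supersingular reduction shows. Inoue \cite{In} proved the second statement for all semistable formal schemes. He develops a theory of kfl prismatic crystals with Kummer quasisyntomic descent, and identifies the two subcategories through a crystalline realization functor. Over $\OK$ one can also compare each subcategory with lattices in semistable Galois representations, by \cite{BWZ} and \cite{DL}.

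Our argument needs none of these tools. Adjoining all roots of a uniformizer gives a perfectoid torsor under $\mu=\varprojlim\mu_{n}$, whose \v{C}ech nerve consists of group rings, and the first statement follows by descent. For the second we use the weights of $\mu$ on the Dieudonn\'e module of the closed fibre. By Nakayama's lemma, they vanish exactly when the crystal comes from $X_{\prism}$. By a matrix computation (Lemma \ref{rigid}), they vanish exactly when $\mu$ acts trivially on the identity components of the closed fibre and of its dual. A direct construction shows that this last condition is dual representability.

The idea of reducing to \cite{ALB} by Kummer descent is that of \cite{WZ}. Covers by roots occur in \cite{WZ} and \cite{In}, and Inoue also settles the second statement in characteristic $p$. Testing classicality at a closed point goes back to Kato \cite[Thm.~6.2]{Ka}. Our contribution is the direct comparison through weights, together with explicit proofs of the logarithmic statements on which it rests.

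Inoue observed that Kummer log-flat coverings of log prisms may not be stable under base change \cite[\S1]{In}. We therefore use the topology that they \emph{generate}. This is the topology of \cite{WZ} whenever the latter is defined, and Lemma \ref{rooted} gives the control over it that we need.

\section{Descent in the Kummer log-flat topology}
In this section we describe log $p$-divisible groups as equivariant classical ones. Fix a uniformizer $\pi$ with Eisenstein polynomial $E\in W[u]$, where $W=W(k)$, and put $\fS=W[[u]]$. Let $\Lambda=\Q/\Z$, so that $\mu=\Spec\Z[\Lambda]$. Completions are $p$-adic for $\OK$-algebras and $(p,I)$-adic over a prism with ideal $I$. We write $B\gr$ for the completed group ring, with topological basis $[a]$, $a\in\Lambda$.

For a complete ring $B$ with a chosen element $x$, set
\[B_{\infty}=B\hotimes_{\Z[\N]}\Z[\Q_{\geq0}]=\widehat{\bigoplus}_{0\leq a<1}Bx^{a}.\]
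The group $\mu$ acts through the coaction $B_{\infty}\to B_{\infty}\gr$, $x^{a}\mapsto x^{a}[a]$. The two main cases are
\[R=(\OK)_{\infty}\quad(x=\pi),\qquad A=\fS_{\infty}\quad(x=u).\]
Both are local with residue field $k$. An \emph{equivariant module} over $R$ or $A$ is a finite free module $N$ with a semilinear coaction $N\to N\gr$. Taking coefficients, we get a decomposition $N=\widehat{\bigoplus}_{a\in\Lambda}N_{a}$ with $x^{b}N_{a}\subset N_{a+b}$. The \emph{weights} of $N$ are the degrees that occur in the graded vector space $N\otimes k$.

\begin{lem}\label{basis}
An equivariant module $N$ has a basis of homogeneous elements. It has an invariant basis if and only if all its weights are zero.
\end{lem}
\begin{proof}
Every element is a convergent sum of homogeneous ones, so the homogeneous elements span $N\otimes k$. Choose some that give a basis of $N\otimes k$. They form a basis of $N$ by Nakayama's lemma, and their degrees are the weights.
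\end{proof}

Let $S=\Spec\OK$, $R_{n}=\OK[\pi^{1/n}]$ and $S_{n}=\Spec R_{n}$, with the canonical log structures. Let $X_{\infty}=\Spf R$, with the chart $a\mapsto\pi^{a}$ on $\Q_{\geq0}$. For a saturated formal log scheme $T$ over $X$, a point of $X_{\infty}(T)$ is a homomorphism $r:\Q_{\geq0}\to\Gamma(M_{T})$ with $r(1)=\pi$. The ratio of two such points is a homomorphism $\Lambda\to\Gamma(M_{T}^{\gp})$, and its values are units because $M_{T}$ is saturated. The saturated fibre powers over $X$ are therefore
\begin{equation}\label{nerve}
X_{\infty}^{n+1}=X_{\infty}\times\mu^{n}=\Spf R^{(n)},\qquad R^{(n)}:=R\langle\Lambda^{n}\rangle,
\end{equation}
and they are strict over $X_{\infty}$. In the same way $S_{n}\times_{S}S_{n}=S_{n}\times\mu_{n}$.

Kato's site $S_{\kfl}$ consists of the fs log schemes over $S$. Its coverings are the surjective families of log-flat Kummer morphisms that are locally of finite presentation; $S_{n}\to S$ is an example. We use the following basic facts from \cite[\S1, 2.5, 2.7, 3.1]{Ka}.
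\begin{enumerate}
\item[(K1)] Representable presheaves are sheaves.
\item[(K2)] Let $T$ be quasi-compact and Kummer over $S$. Every covering of $T$ has a refinement that becomes a strict fppf covering after base change to some $S_{n}$.
\end{enumerate}

\begin{defn}[{\cite[1.3, 1.6, 4.1]{KaD}}]
An abelian sheaf is \emph{classical} if it is represented by a finite locally free group scheme with the pulled back log structure. The category $\fin$ consists of the abelian sheaves on $S_{\kfl}$ that are locally classical. A \emph{log $p$-divisible group} is an abelian sheaf $G=\bigcup_{m}G[p^{m}]$ on which $p$ is surjective and for which every $G[p^{m}]$ lies in $\fin$. It belongs to $\pdiv_{d}$ if all $G[p^{m}]$ and their Cartier duals are representable.
\end{defn}

\begin{prop}\label{groups}
Pullback to $R$ identifies $\fin$ with the category of $\mu$-equivariant finite locally free commutative group schemes over $R$, and $\pdiv$ with the category of $\mu$-equivariant $p$-divisible groups over $R$. It commutes with Cartier duality, and it preserves and reflects short exact sequences.
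\end{prop}
\begin{proof}
By (K2) and fppf descent, each object of $\fin$ is classical over some $S_{n}$. By (K1) and descent of sheaves, the objects that are classical over $S_{n}$ are the $\mu_{n}$-equivariant finite flat commutative group schemes over $R_{n}$. These correspond to the bicommutative Hopf algebras in the tensor category of $\frac{1}{n}\Z/\Z$-graded finite free $R_{n}$-modules.

The colimit over $n$ of these tensor categories is the category of equivariant $R$-modules. Indeed, all the modules in question have homogeneous bases, by Lemma \ref{basis} and its proof. In such bases a morphism is a matrix with homogeneous entries of prescribed degrees, and $R_{n}$ and $R$ have the same elements in each degree $a\in\frac{1}{n}\Z/\Z$. This proves the first equivalence and its compatibility with duality.

If a homomorphism of classical groups over $S_{n}$ is surjective on $S_{\kfl}/S_{n}$, then it is fppf surjective after enlarging $n$, by (K2) applied to its target. Since $R_{n}\to R$ is faithfully flat, exactness is preserved and reflected. The assertions on $p$-divisible groups follow level by level.
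\end{proof}

If $H$ is an equivariant group over $R$, then $\mu$ acts on its closed fibre $H_{k}$. It also acts on the identity component $H_{k}^{\circ}$ and on the quotient $H_{k}^{\et}$. The next statement is a variant of \cite[Prop.~2.7]{KaD}. We prove it by writing down the representing log scheme.

\begin{prop}\label{repr}
Let $G\in\fin$ correspond to the equivariant group $H$.
\begin{enumerate}
\item If $G$ is representable, then $\mu$ acts trivially on $H_{k}^{\circ}$.
\item If $\mu$ acts trivially on $H_{k}^{\circ}$ and on $H_{k}^{\et}$, then $G$ is representable.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Choose $n$ such that $G\times_{S}S_{n}$ is classical. Let $T_{n}$ and $T_{1}$ be the one-point scheme $H_{k}^{\circ}$ with the log structures pulled back from $S_{n}$ and from $S$. Then $M_{T_{1}}\subset M_{T_{n}}$ is the preimage of $\N\subset\frac{1}{n}\N=M_{T_{n}}/\cO^{\times}$. On the reduced point, the map $T_{n}\subset G\times_{S}S_{n}\to G$ factors through the zero section $S\to G$. Hence it sends $M_{G}$ into $M_{T_{1}}$, and so it factors through an $S$-morphism $T_{1}\to G$. The base change $T_{1}\times_{S}S_{n}\to G\times_{S}S_{n}$ is $\mu_{n}$-equivariant. Over the closed point of $S_{n}$ it is the inclusion $H_{k}^{\circ}\to H_{k}$, with the trivial action on the source.

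(2) Since $R$ is henselian, the connected components of $H$ correspond to the points of $H_{k}^{\et}$, so they are stable under $\mu$. Let $Z$ be the component over a point $\Spec k'$. Then $Z_{k}$ is a torsor under $H_{k'}^{\circ}$, and it is trivial because $k$ is perfect. By hypothesis, the action of $\mu$ on $Z_{k}$ is $k'$-linear and commutes with $H_{k'}^{\circ}$. So $\mu$ acts by translations, through a homomorphism $\mu_{k'}\to H_{k'}^{\circ}$. Its image is $\mu_{d,k'}$ for some $d\geq1$.

The weights of $\cO(Z)$ thus lie in $\frac{1}{d}\Z/\Z$. By Lemma \ref{basis}, $\cO(Z)=N\otimes_{R_{d}}R$ for a graded finite free local $R_{d}$-algebra $N$. An orbit $\mu_{d,k'}\subset Z_{k}$ gives a graded surjection $N\to k'[\frac{1}{d}\Z/\Z]$. Lift $[1/d]$ to an element $v\in N$ of degree $1/d$. It is a unit because $N$ is local. Hence $N=\bigoplus_{0\leq i<d}N_{0}v^{i}$ is obtained from $N_{0}$ by adjoining a $d$-th root of the unit $v^{d}$.

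Give $Y=\Spec N_{0}$ the log structure generated by one element $e$ lying over $\pi^{1/d}v^{-1}\in N_{0}$, and map $Y$ to $S$ by $\pi\mapsto v^{d}e^{d}$. On a saturated log scheme over $Y$, the $d$-th roots of $\pi$ in the log structure are the products of $e$ with the $d$-th roots of the unit $v^{d}$. So $Y\times_{S}S_{d}$ is strict over $S_{d}$ and equivariantly isomorphic to $\Spec N$. The disjoint union of the $Y$, taken over all $Z$, therefore has the same descent datum as $G$. It represents $G$ by (K1).
\end{proof}

For a $p$-divisible group $H_{k}$, let $H_{k}^{\mathrm{u}}=((H_{k}^{\vee})^{\circ})^{\vee}$ be its quotient by the multiplicative part.

\begin{cor}\label{dual}
Let $G\in\pdiv$ correspond to $H$. Then $G$ lies in $\pdiv_{d}$ if and only if $\mu$ acts trivially on $H_{k}^{\circ}$ and on $H_{k}^{\mathrm{u}}$.
\end{cor}
\begin{proof}
The condition is invariant under Cartier duality, and $H_{k}^{\et}$ is a quotient of $H_{k}^{\mathrm{u}}$. Now apply Proposition \ref{repr} to each $G[p^{m}]$ and its dual.
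\end{proof}

\section{Two topologies on the log-prismatic site}
A \emph{log prism over $\OK$} consists of a bounded prism $(B,I)$, a saturated log structure $\alpha:M_{B}\to\cO$ on $\Spf B$ admitting charts, a $\dlog$-structure, and a morphism $(\Spf B/I,M_{B/I})\to X$; see \cite[\S\S2--3]{Ko}. The charts need not be finitely generated, and the morphism to $X$ need not be strict. A $\dlog$-structure is a map $\dlog:M_{B}\to\cO$ with $\dlog(1)=0$ and
\begin{gather*}
\delta(\alpha(m))=\alpha(m)^{p}\dlog(m),\\
\dlog(mm')=\dlog(m)+\dlog(m')+p\,\dlog(m)\dlog(m').
\end{gather*}
The last rule says that $m\mapsto(1,\dlog(m))\in W_{2}(\cO)^{\times}$ is multiplicative. We write morphisms in the direction of rings. Any bounded prism over $(B,I)$ becomes a log prism, strict over $B$, by pulling back $M_{B}$.

We recall from \cite[Lem.~3.7]{BS} that a derived complete and completely flat complex over a bounded prism is discrete and classically complete, and that a $\delta$-algebra with these properties is a bounded prism. Finite projective modules descend along completely faithfully flat maps of bounded prisms, by ordinary descent modulo $(p,I)^{n}$.

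\begin{defn}
Let $B\to B'$ be a morphism of log prisms over $\OK$ that is surjective on formal spectra. It is a \emph{strict flat covering} if it is strict and completely flat. It is a \emph{Kummer log-flat covering} if it has a Kummer chart $P\to Q$ for which $B\hotimes_{\Z[P]}\Z[Q]\to B'$ is completely flat. Here Kummer means that $P\subset Q$ are saturated and every element of $Q$ has a positive multiple in $P$.

The topology of $X_{\prism}$ is generated by the coverings of the first kind, and that of $X_{\prism,\kfl}$ by the coverings of both kinds. On either site, $\cO$ and $\mathcal{I}$ are the sheaves associated with $B\mapsto B$ and $B\mapsto I$. On the second site we also write $\cO_{\kfl}$ for $\cO$.
\end{defn}

The rings $\fS$ and $A$ are log prisms with ideal $(E)$, Frobenius $\phi(u^{a})=u^{pa}$, charts $u^{\N}$ and $u^{\Q_{\geq0}}$, and $\dlog(u^{a})=0$. The map $\fS\to A$ is a Kummer log-flat covering. Call a log prism $D$ \emph{rooted} if there is a strict morphism $A\to D$. In that case $M_{D}=\cO^{\times}\times u^{\Q_{\geq0}}$.

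\begin{lem}\label{rooted}
Let $D$ be rooted. Every covering sieve of $D$ in $X_{\prism,\kfl}$ contains a strict flat covering, and $\cO_{\kfl}(D)=D$.
\end{lem}
\begin{proof}
Strict flat coverings are stable under composition and base change, and they preserve rootedness. So the second assertion follows from the first by flat descent. For the same reason, the sieves whose pullback to every rooted object contains a strict flat covering form a topology. It remains to see that the Kummer log-flat coverings belong to this topology. Given such a covering $B\to B'$ with chart $P\to Q$, and a map $B\to D$, we must find a strict flat covering $D\to D'$ and a $B$-morphism $B'\to D'$.

Write the image of $x\in P$ in $\Gamma(M_{D})$ as $v(x)u^{a(x)}$, with $v(x)\in D^{\times}$ and $a(x):\Spf D\to\Q_{\geq0}$ locally constant. Then $v$ extends uniquely to $P^{\gp}$, and $a$ extends uniquely to $Q$. Put
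\[D_{1}=D\hotimes_{v,\Z[P^{\gp}]}\Z[Q^{\gp}],\qquad D'=D_{1}\hotimes_{B\hotimes_{\Z[P]}\Z[Q]}B'.\]
In the second product $y\in Q$ is sent to $t_{y}u^{a(y)}\in D_{1}$, where $t_{y}\in D_{1}^{\times}$ is the image of $y\in Q^{\gp}$. Both $D\to D_{1}$ and $D_{1}\to D'$ are completely flat, by base change.

Set $\delta(t_{y})=t_{y}^{p}\dlog(y)$. The Witt vector $(t_{y},\delta(t_{y}))=(t_{y},0)(1,\dlog(y))$ is multiplicative in $y$. Since $\dlog(u^{a})=0$, this rule respects the defining relations $t_{x}=v(x)$ for $x\in P$ and $t_{y}u^{a(y)}=\alpha(y)$ for $y\in Q$. It therefore extends the $\delta$-structures of $D$ and $B'$ to $D'$. Give the prism $D'$ the log structure pulled back from $D$. Then $y\mapsto t_{y}u^{a(y)}$ defines the required morphism $B'\to D'$.

Finally we check surjectivity; compare \cite[Lem.~2.4]{Ka}. Take a point $D\to\Omega$ of $\Spf D$, with $\Omega$ algebraically closed and large enough that $B\to\Omega$ extends to a point $\zeta:B'\to\Omega$. Let $Q_{0}$ be the set of $y\in Q$ for which $a(y)$ vanishes at our point. Passing to multiples in $P$, we see that $\zeta\alpha(y)\neq0$ exactly when $y\in Q_{0}$. So the point lifts to $D'$ if some character $Q^{\gp}\to\Omega^{\times}$ equals $v$ on $P^{\gp}$ and $\zeta\alpha$ on $Q_{0}^{\gp}$. These two characters agree on $P\cap Q_{0}$. This monoid generates $P^{\gp}\cap Q_{0}^{\gp}$, because $Q_{0}^{\gp}=Q_{0}-(P\cap Q_{0})$ and $Q\cap P^{\gp}=P$. As $\Omega^{\times}$ is divisible, a common extension exists.
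\end{proof}

\section{The log prisms $\fS$ and $A$ over $\OK$}
We now determine the functors represented by $\fS$ and $A$. For any log prism $B$, the map $\Gamma(M_{B})\to\Gamma(M_{B/I})$ is surjective, and its fibres are principal homogeneous under $1+I$ \cite[Lem.~3.8]{Ko}.

\begin{lem}\label{maps}
Let $B$ be a log prism over $\OK$.
\begin{enumerate}
\item Morphisms $\fS\to B$ correspond to lifts $m\in\Gamma(M_{B})$ of $\pi$ with $\dlog(m)=0$.
\item Morphisms $A\to B$ correspond to homomorphisms $r:\Q_{\geq0}\to\Gamma(M_{B})$ such that $r(1)$ lifts $\pi$. Reduction modulo $I$ is a bijection from these onto $X_{\infty}(B/I)$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $k$ is perfect, $W\to B/I$ lifts uniquely to $B$, and the lift is a $\delta$-map. This gives (1). The product rule shows that $\dlog(m^{p})\in p\,\dlog(m)B$. Hence $\dlog$ vanishes on elements that have $p^{n}$-th roots for all $n$, as noted in \cite[\S2]{WZ}. This gives the first part of (2).

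Let $U_{n}=1+(I\cap(p,I)^{n})$. The group $(1+I)/U_{n}$ is killed by some power $q$ of $p$. So a homomorphism $\bar{r}:\Q_{\geq0}\to\Gamma(M_{B/I})$ has exactly one lift to $\Gamma(M_{B})/U_{n}$: it sends $a$ to the $q$-th power of any lift of $\bar{r}(a/q)$. Since $1+I=\varprojlim(1+I)/U_{n}$, we can pass to the limit.
\end{proof}

The next lemma is well known; compare \cite[\S5]{DL} and \cite[\S2]{DLMS}.

\begin{lem}\label{cover}
For every log prism $B$ over $\OK$, the coproduct of $B$ and $\fS$ exists and is a strict flat covering of $B$. In particular $\fS$ covers the final object in both topologies, and $A$ covers it in the Kummer log-flat topology.
\end{lem}
\begin{proof}
Choose a lift $m\in\Gamma(M_{B})$ of $\pi$ and let $c=\dlog(m)$. For a log prism $B'$ over $B$, morphisms $\fS\to B'$ correspond to elements $t\in1+IB'$ with $\dlog(mt)=0$, that is, with
\[\delta(t)=-c(1+pc)^{-1}t^{p}.\]
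Use this formula to define a $\delta$-structure on $B[t]^{\wedge}$. This ring is completely flat over $B$, and $t-1$ is regular relative to $B$. By \cite[Prop.~3.13]{BS}, the prismatic envelope of $(I,t-1)$ therefore exists and is completely flat over $B$. With the pulled back log structure it is the coproduct.

A point of $\Spf B$ with values in a perfect field $\kappa$ lifts to a map of prisms $B\to W(\kappa)$. There the equation becomes $\phi(t)=(1+pc)^{-1}t^{p}$, and it has the solution $t=\prod_{i\geq1}\phi^{-i}(1+pc)^{-p^{i-1}}$ in $1+pW(\kappa)$. So the point lifts to the envelope.
\end{proof}

\subsection{Products}
A quasiregular semiperfectoid ring $T$ has an initial prism $\prism_{T}$, which is bounded \cite[Props.~7.2, 7.10]{BS}. Thus maps of prisms $\prism_{T}\to B$ correspond to ring maps $T\to B/I$. The prism $A$ is perfect and $A/E=R$, so $R$ is perfectoid and $\prism_{R}=A$.

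The rings $R^{(n)}$ and $k[\Lambda]$ are quasiregular semiperfectoid. Indeed, they are quasisyntomic over the perfectoid rings $R$ and $k$, because $\Z[\Lambda^{n}]$ is a filtered union of finite flat complete intersections over $\Z$. They are semiperfect modulo $p$, because $\Lambda$ is divisible.

\begin{prop}\label{products}
\leavevmode
\begin{enumerate}
\item The self-coproducts of $A$ are rooted, and they form the cosimplicial prism $\prism_{R^{(\bullet)}}$.
\item Let $\fS\to B$ be strict. Then $B\amalg_{\fS}A=B_{\infty}$ and $B_{\infty}\amalg_{B}B_{\infty}=B_{\infty}\gr$, the two maps from $B_{\infty}$ being the inclusion and the coaction. Moreover $\cO_{\kfl}(B)=B$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) By Lemma \ref{maps} and \eqref{nerve}, giving $n+1$ morphisms $A\to B'$ amounts to giving the first of them and an $R$-algebra map $R^{(n)}\to B'/IB'$. This functor is represented by $\prism_{R^{(n)}}$, with the log structure pulled back from $A$. The cosimplicial maps are compatible with those of $R^{(\bullet)}$, and by initiality this determines them.

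(2) The log prism $B_{\infty}$, with chart $u^{\Q_{\geq0}}$, classifies over $B$ the homomorphisms $r$ of Lemma \ref{maps} with $r(1)=u$. Two of these differ by a homomorphism from $\Lambda$ to the units, and $\delta$ vanishes on its image since $\Lambda$ is divisible. This identifies both pushouts. The map $B\to B_{\infty}$ generates a covering sieve, being a base change of $\fS\to A$. Both pushouts are rooted, so by Lemma \ref{rooted} the ring $\cO_{\kfl}(B)$ is the degree zero part of $B_{\infty}$, which is $B$.
\end{proof}

\section{Dieudonn\'e crystals on the log-prismatic sites}
\begin{defn}
A \emph{Dieudonn\'e crystal} on $X_{\prism}$ or $X_{\prism,\kfl}$ is a finite locally free $\cO$-module $\cM$ with a linear map $F:\phi^{*}\cM\to\cM$ whose cokernel is killed by $\mathcal{I}$. A \emph{Dieudonn\'e module} over a prism $(B,I)$ is a finite projective module $N$ with a linear map $F:\phi^{*}N\to N$ whose cokernel is killed by $I$.
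\end{defn}

Here is the non-logarithmic theorem in the form we need. The admissibility condition of \cite{ALB} does not appear, since it is automatic over perfectoid rings.

\begin{thm}[{\cite[Thm.~4.6.10, \S4.1, \S4.3]{ALB}}]\label{ALB}
For quasiregular semiperfectoid rings $T$, there is a fully faithful contravariant additive functor $M_{\prism}$ from $p$-divisible groups over $T$ to Dieudonn\'e modules over $\prism_{T}$, compatible with base change in $T$. It is an anti-equivalence if $T$ is perfectoid. For $T=k$ it is the classical contravariant Dieudonn\'e functor, up to a Frobenius twist.
\end{thm}

\begin{prop}\label{crystals}
Evaluation at $A$ identifies $DM(X_{\prism,\kfl})$ with the category of Dieudonn\'e modules over $A$ with a descent datum over $\prism_{R^{(\bullet)}}$. It preserves and reflects short exact sequences.
\end{prop}
\begin{proof}
By Lemma \ref{rooted}, a finite locally free sheaf is free over a strict flat covering of $A$. Since $A$ is local, flat descent shows that it is free over $A$. By Lemmas \ref{rooted} and \ref{cover} and Proposition \ref{products}(1), such sheaves are therefore the same as finite free $A$-modules with a descent datum over $\prism_{R^{(\bullet)}}$.

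The condition on $F$ says that over some strict flat covering of $A$ there is a matrix $V$ with $FV=E$. Such a matrix is unique, because $E$ is a nonzerodivisor in every prism over $A$. So it descends to $A$. Similarly, a short exact sequence of crystals is split exact, as a sequence of modules, over some strict flat covering of $A$. Its value on $A$ is then exact modulo the maximal ideal, hence exact. Conversely, an exact sequence of finite free $A$-modules splits, so it gives an exact sequence of sheaves.
\end{proof}

By Proposition \ref{groups} and \eqref{nerve}, a log $p$-divisible group $G$ is a $p$-divisible group $H$ over $R$ with a descent datum over $R^{(\bullet)}$.

\begin{defn}
We let $\cM_{\prism}^{\log}(G)$ be the crystal given by $M_{\prism}(H)$ with the induced descent datum over $\prism_{R^{(\bullet)}}$.
\end{defn}

\begin{thm}\label{first}
The functor $\cM_{\prism}^{\log}:\pdiv\to DM(X_{\prism,\kfl})$ is an anti-equivalence that preserves and reflects short exact sequences.
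\end{thm}
\begin{proof}
The functor $M_{\prism}$ is an anti-equivalence over $R$, and it is fully faithful over $R^{(1)}$ and $R^{(2)}$. So it induces an anti-equivalence on descent data.

Whether a three-term complex of log $p$-divisible groups is short exact can be tested over $R$, by Proposition \ref{groups}. It can then be tested over $k$, by the fibrewise flatness criterion and Nakayama's lemma at each finite level. For crystals it can be tested over $A$, by Proposition \ref{crystals}, and then over the quotient $W=\prism_{k}$, by Nakayama's lemma. Over $k$ the claim is classical Dieudonn\'e theory.
\end{proof}

\subsection{Crystals on the strict site}
Let $\cM\in DM(X_{\prism,\kfl})$. The module $\cM(A)$ has a descent datum along $\fS\to A$, so it is an equivariant module by Proposition \ref{products}(2). We call its weights the \emph{weights of $\cM$}.

\begin{lem}\label{strict}
The functor $\epsilon^{*}:DM(X_{\prism})\to DM(X_{\prism,\kfl})$ is fully faithful, and it preserves and reflects short exact sequences. Its essential image consists of the crystals whose weights are all zero.
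\end{lem}
\begin{proof}
By Lemma \ref{cover}, $\fS$ covers the final object of both sites, and its self-coproducts $\fS^{(n)}$ are strict over $\fS$. By Proposition \ref{products}(2), both structure sheaves take the value $\fS^{(n)}$ on $\fS^{(n)}$. So on either site, the $\cO$-modules that are finite free over $\fS$ are the finite free $\fS$-modules with a descent datum over $\fS^{(\bullet)}$.

On $X_{\prism}$ every finite locally free sheaf is free over $\fS$, by flat descent to this local ring. On $X_{\prism,\kfl}$ we have $\cM(\fS)=\cM(A)_{0}$, so $\cM$ is free over $\fS$ exactly when $\cM(A)$ has an invariant basis. By Lemma \ref{basis} this means that the weights vanish. Finally, exactness and the condition on $F$ can be tested on $\fS$, as in Proposition \ref{crystals}, and hence after the faithfully flat extension $\fS\to A$.
\end{proof}

It remains to read off the weights from the group. The prism $(W\gr,(p))$, with $\phi([a])=[pa]$, reduces to $k[\Lambda]$ modulo $p$. Initiality gives a map of prisms
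\[\rho:\prism_{k[\Lambda]}\longrightarrow W\gr.\]
The next proof is a Frobenius iteration of the kind familiar from the theory of displays \cite{Zi}.

\begin{lem}\label{rigid}
Let $H_{0}$ be a $p$-divisible group over $k$ such that $H_{0}$ or $H_{0}^{\vee}$ is connected. If $f$ is an endomorphism of $H_{0}\otimes_{k}k[\Lambda]$ with $\rho^{*}M_{\prism}(f)=0$, then $f=0$.
\end{lem}
\begin{proof}
The prism $B=\prism_{k[\Lambda]}$ has ideal $(p)$, so it is $p$-torsion free and $p$-adically separated. Let $J=\ker\rho$. For any quasiregular semiperfectoid $T$, the map $\phi:\prism_{T}\to\prism_{T}/I$ has image $T$; this is the degree zero case of \cite[Thm.~12.2]{BS}. For $x\in J$, the class of $\phi(x)$ in $B/p$ thus lies in $k[\Lambda]$. It is killed by $\rho$, which is the identity on $k[\Lambda]$. So this class is zero, and
\[\phi(J)\subset J\cap pB=pJ.\]

Choose a $W$-basis of $M_{\prism}(H_{0})$. Let $F$ be the matrix of Frobenius, and put
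\[F_{n}=F\phi(F)\cdots\phi^{n-1}(F),\qquad V_{n}=p^{n}F_{n}^{-1}.\]
Both have entries in $W$. By classical Dieudonn\'e theory, $F_{n}\to0$ if $H_{0}$ is connected, and $V_{n}\to0$ if $H_{0}^{\vee}$ is connected. The matrix $U$ of $M_{\prism}(f)$ has entries in $J$ and satisfies $UF_{n}=F_{n}\phi^{n}(U)$. Therefore
\[U=F_{n}\cdot\frac{\phi^{n}(U)}{p^{n}}\cdot V_{n},\]
where the middle factor has entries in $B$. Letting $n$ grow gives $U=0$, and $M_{\prism}$ is faithful.
\end{proof}

\begin{prop}\label{second}
A log $p$-divisible group $G$ lies in $\pdiv_{d}$ if and only if all weights of $\cM_{\prism}^{\log}(G)$ are zero.
\end{prop}
\begin{proof}
Let $G$ correspond to $H$. The action of $\mu$ on $H_{k}$ is an automorphism $\theta$ of $H_{k}\otimes_{k}k[\Lambda]$, namely the reduction of the descent datum. By initiality, the two composites
\[\prism_{R^{(1)}}\to A\gr\to W\gr,\qquad\prism_{R^{(1)}}\to\prism_{k[\Lambda]}\xrightarrow{\rho}W\gr\]
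coincide. So $\gamma=\rho^{*}M_{\prism}(\theta)$ is the reduction along $A\to W$ of the coaction on $M_{\prism}(H)$. In a homogeneous basis, $\gamma$ is diagonal with entries $[a]$, where $a$ runs through the weights.

Suppose $G\in\pdiv_{d}$. By Corollary \ref{dual}, $\theta$ induces the identity on $H_{k}^{\circ}$ and on $H_{k}^{\et}$, so $(\theta-1)^{2}=0$. Then $([a]-1)^{2}=0$ in $W[\Lambda]$ for every weight $a$, which forces $a=0$.

Suppose conversely that $\gamma=1$, and let $H_{0}$ be $H_{k}^{\circ}$ or $H_{k}^{\mathrm{u}}$. It is a direct summand of $H_{k}$, since $k$ is perfect. So the endomorphism $f$ of $H_{0}\otimes_{k}k[\Lambda]$ induced by $\theta-1$ satisfies $\rho^{*}M_{\prism}(f)=0$. Lemma \ref{rigid} gives $f=0$, and Corollary \ref{dual} gives $G\in\pdiv_{d}$.
\end{proof}

Theorem \ref{main} is the combination of Theorem \ref{first}, Lemma \ref{strict} and Proposition \ref{second}.

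\begin{rmk}
\leavevmode
\begin{enumerate}
\item In \cite{WZ} the functor is written as an $\mathcal{E}xt^{1}$-sheaf. It is computed, in the proof of their Theorem 5.1, by descending $M_{\prism}$ from $\cO_{C}$, where $C$ is a completed algebraic closure of $K$. A choice of roots of $\pi$ gives a map $R\to\cO_{C}$, and $M_{\prism}$ commutes with base change. Hence our functor has the same description.
\item We have used Kato's definition of log $p$-divisible groups. The paper \cite{WZ} also describes them as sheaves on a larger site of saturated formal log schemes, and the proof applies there as well. On that site $X_{\infty}\to X$ is itself a covering, so Proposition \ref{groups} follows from \eqref{nerve} and the proof of Lemma \ref{rooted} with the $\delta$-structures omitted. In Proposition \ref{repr} one replaces $S_{n}$ by $X_{\infty}$ in part (1), and completes $Y$ in part (2).
\end{enumerate}
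\end{rmk}

\end{document}
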